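# Complex Monge–Ampère type equations on Hermitian manifolds without the cone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\chi_u^n=e^b\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha$ with non-closed forms and arbitrary $\psi>0$. It is always solvable on compact homogeneous manifolds. We prove a Nakai–Moishezon criterion for it on almost homogeneous manifolds, on all compact complex surfaces, and in every dimension when $\alpha=n-1$ and $\chi$ is Kähler. A fourfold shows that the criterion fails on general Hermitian manifolds.

## 1. Introduction

Let $M$ be a compact connected complex manifold of dimension $n\ge2$. Let $\chi,\omega$ be Hermitian metrics, let $\psi>0$ be smooth, and let $1\le\alpha\le n-1$. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\chi_u=\chi+dd^cu$. A smooth $u$ is *admissible* if $\chi_u>0$. We seek an admissible $u$ and a constant $b$ with

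$$\chi_u^n=e^b\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha .\tag{1}$$

The omitted case $\alpha=n$ is always solvable [TW].

For an irreducible subvariety $V\subseteq M$ of dimension $p\ge\alpha$, define

$$\mu(V)=\inf_w\ \sup_{V_{\rm reg}}\ \binom p\alpha\frac{\psi\,\chi_w^{p-\alpha}\wedge\omega^\alpha}{\chi_w^p}.$$

Here $w$ runs over the smooth functions on $V_{\rm reg}$ that are bounded above and satisfy $\chi_w>0$ there. Put $\mu(V)=0$ if $p<\alpha$, and put $\mu=\mu(M)$. Define $\xi$ like $\mu$, with $\sup\inf$ in place of $\inf\sup$.

The maximum principle gives $0<\xi\le\mu$. If (1) is solvable, then $\xi=\mu=\binom n\alpha e^{-b}$, and $u$ is unique up to a constant.

### Previous results

Sun [Su] proved a priori estimates under the cone condition, which asks for an admissible $\underline u$ with

$$n\chi_{\underline u}^{n-1}>(n-\alpha)\psi\,\chi_{\underline u}^{n-\alpha-1}\wedge\omega^\alpha .$$

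He solved (1) under this condition and a further lower bound on $\psi$. Székelyhidi [Sz] extended the estimates to a large class of equations. Guo and Song [GS] proved that (1) is solvable if and only if the cone condition holds for $\binom n\alpha\psi/\xi$. To my knowledge this is the best existence theorem for general data. It still requires a global subsolution.

For Kähler $\chi,\omega$ and constant $\psi$, Lejmi and Székelyhidi [LS] conjectured that the subsolution can be replaced by inequalities on subvarieties. This was proved in increasing generality by Collins–Székelyhidi [CS], G. Chen [C], Datar–Pingali [DaP], Song [So] and Fang–Ma [FM1]. The latest extensions are [CNX, FLZZ, FM2]. All of these need closed coefficient forms, so they do not cover (1) with nonconstant $\psi$, even when both metrics are Kähler.

Two special cases with non-closed coefficients are known. For $\alpha=1$, [LS] solves the equation on $\mathbb C^n/(\mathbb Z^n+\sqrt{-1}\,\mathbb Z^n)$ for Kähler $\chi$ and data invariant under imaginary translations. On surfaces, the case of $dd^c$-closed $\chi$ and $\psi\omega$ reduces to Buchdahl's criterion [Bu].

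### New results

Restricting a solution to subvarieties shows that the following condition is necessary:

$$\mu(V)<\mu\quad\text{for every irreducible }V\subsetneq M.\tag{NM}$$

For an analytic set $Z$, let $\mathcal S(Z)$ be the finite set of irreducible components of $Z$, $\operatorname{Sing}Z$, $\operatorname{Sing}\operatorname{Sing}Z$, and so on.

**Theorem A.** *Suppose the global holomorphic vector fields span $T_xM$ at some point $x$. Let $Z$ be the set where they fail to span. For all $\alpha,\chi,\omega,\psi$, equation (1) is solvable if and only if $\mu(V)<\mu$ for every $V\in\mathcal S(Z)$.*

*In particular, on a compact homogeneous complex manifold, (1) is always solvable.*

So both of Sun's hypotheses can be dropped on complex tori, projective spaces, flag manifolds, standard Hopf manifolds, Calabi–Eckmann manifolds and complex parallelizable manifolds. On a toric manifold only orbit closures need to be tested. The data need have no symmetry.

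**Theorem B.** *Let $\alpha=n-1$, and assume that $n=2$ or $d\chi=0$. For all $\omega$ and $\psi$, equation (1) is solvable if and only if*

$$\int_D\psi\,\omega^{n-1}<\mu\int_D\chi^{n-1}\quad\text{for every prime divisor }D.\tag{2}$$

*If $n=2$, it suffices to test curves with $D^2<0$.*

This settles the problem on every compact complex surface, for arbitrary Hermitian data. Sun's lower bounds on $\psi$ imply $\mu\ge\binom n\alpha$. Under those bounds, in the setting of Theorem B, his cone condition can therefore be replaced by $\int_D\psi\omega^{n-1}<n\int_D\chi^{n-1}$.

Some structural hypothesis is needed in both theorems.

**Theorem C.** *There is a compact complex fourfold with Hermitian metrics $\chi,\omega$ that has the following property. For each $\alpha\in\{1,2,3\}$ there is a smooth $\psi>0$ for which (1) has no solution, although $\mu(V)\le\xi-\frac12$ for every irreducible $V\subsetneq M$.*

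I do not decide whether (NM) is sufficient on all threefolds, or for all Kähler $\chi$ when $\alpha<n-1$.

## 2. Preliminaries

Until Section 5 we replace $\omega$ by $\psi^{1/\alpha}\omega$, so that $\psi=1$. Functions are integrated against $\omega^n$. We use the $L^1$ compactness of the $\chi$-plurisubharmonic ($\chi$-psh) functions with supremum $0$.

For a form $A>0$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ relative to $\omega$, put

$$Q(A)=Q_\omega(A)=\sigma_\alpha(\lambda_1^{-1},\dots,\lambda_n^{-1}).$$

We use the same notation on subspaces. Maximizing over complex hyperplanes $W$, put

$$P(A)=\max_WQ(A|_W)=\sigma_\alpha(\lambda_2^{-1},\dots,\lambda_n^{-1})<Q(A).$$

Both $P$ and $Q$ are convex, nonincreasing and homogeneous of degree $-\alpha$. Restriction to a subspace does not increase $Q$. Equation (1) says that $Q(\chi_u)$ is constant.

Regularized maxima [D2, I.5.18] preserve admissibility and upper bounds on $P$ or $Q$. This is because $dd^c$ of a regularized maximum dominates a convex combination of the $dd^c$ of its arguments.

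We use the a priori estimate of [Su, Theorem 1.1] and [Sz] in the following form. *Fix an admissible $\underline u$ and $\varepsilon>0$. If $h$ ranges over a bounded subset of $C^\infty(M)$ with $h\ge P(\chi_{\underline u})+\varepsilon$, then the admissible solutions of $Q(\chi_u)=h$, $\sup u=0$, are bounded in $C^\infty$.*

The next statement is the criterion of [GS] with $\xi$ replaced by the possibly larger number $\mu$. It holds on every $M$.

**Proposition 1.** *Equation (1) is solvable if and only if $P(\chi_{\underline u})<\mu$ for some admissible $\underline u$.*

*Proof.* A solution has this property. Conversely, put $q=Q(\chi_{\underline u})$ and choose $k$ so large that $2^{-1/k}\min(q,\mu)>P(\chi_{\underline u})$. For $0\le t\le1$ consider

$$Q(\chi_u)^{-k}=(1-t)q^{-k}+\beta,\qquad \beta\in\mathbb R .$$

At $t=0$ it is solved by $(\underline u,0)$.

The linearization is $(\dot u,\dot\beta)\mapsto L\dot u-\dot\beta$, where $L$ is elliptic with no zeroth-order term. The operator $L$ has index zero. By the maximum principle its kernel is $\mathbb R$ and $1\notin\operatorname{im}L$. So the set of solvable $t$ is open.

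At a minimum of $u-\underline u$ we have $Q(\chi_u)\le q$, so $\beta\ge t\min q^{-k}$. At some point $Q(\chi_u)\ge\mu$, so $\beta\le\mu^{-k}$. Hence

$$2^{-1/k}\min(q,\mu)\le Q(\chi_u)\le\max q,$$

and the a priori estimate gives closedness. At $t=1$ we obtain (1). ∎

The following lemma adapts the extension argument of [DP].

**Lemma 2.** *Let $Z\subsetneq M$ be analytic, with $\mu(V)<\mu$ for all $V\in\mathcal S(Z)$. Then some admissible $\rho\in C^\infty(M)$ satisfies $Q(\chi_\rho)<\mu$ near $Z$.*

*Proof.* For each analytic $Y\subsetneq M$ there is a smooth function $\Psi_Y$ on $M\setminus Y$ with $\chi_{\Psi_Y}>0$ and $\Psi_Y\to-\infty$ along $Y$ [DP, Lemma 2.1].

We induct on $\dim Z$, the empty set being trivial. Put $Y=\operatorname{Sing}Z$. There is an admissible $\rho'$ with $Q(\chi_{\rho'})<\mu$ on the closure of a neighbourhood $U$ of $Y$.

On the manifold $Z\setminus Y$, the hypothesis gives a function $w$, bounded above, with $\chi_w>0$ and $\sup Q(\chi_w)<\mu$. Replacing $w$ by $(1-\varepsilon)w+\varepsilon\Psi_Y$, we may assume that $w\to-\infty$ along $Y$.

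Extend $w$ smoothly to a neighbourhood of $Z\setminus Y$, and add $N(x)\operatorname{dist}(x,Z)^2$ with $N$ smooth and large. Along $Z\setminus Y$ this adds $N$ times a semipositive form with kernel $TZ$. As $N\to\infty$, the ambient value of $Q$ tends locally uniformly to its value on $TZ$. So we can arrange that $\chi_w>0$ and $Q(\chi_w)<\mu$ near $Z\setminus Y$.

Choose $C$ with $w>\rho'-C+2$ on $Z\cap\partial U$. Then choose a neighbourhood $U'\Subset U$ of $Y$ with $w<\rho'-C-2$ on $Z\cap\partial U'$. Near $Z$, define $\rho''$ to be $\rho'-C$ on $U'$, to be $w$ outside $U$, and to be their regularized maximum in between. It is smooth near $Z$, and $Q(\chi_{\rho''})<\mu$.

Finally let $\rho$ be the regularized maximum of $\rho''-C'$ and $\Psi_Z$, with $C'$ large, extended by $\Psi_Z$. ∎

## 3. Proof of Theorem A

We average an approximate solution over automorphisms at many scales. With suitable weights, the error grows linearly in the number of scales, while the gain in $P$ grows quadratically.

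**Lemma 3.**

(a) *Let $Q(A)\le c$ with $\mu\le c\le\mu+1$. Let $W=\ker\ell$ with $|\ell|=1$, and let $|X|\le1$. Then, with $\kappa=\kappa(n,\alpha,\mu)>0$,*

$$Q(A|_W)\le c-\kappa\frac{|\ell(X)|^2}{1+|X|_A^2}.$$

(b) *Let $\omega_y,A_y$ be smooth families of positive Hermitian forms on a vector space, with $y$ in a closed ball about $0\in\mathbb C^m$. Let $\nu$ be a probability measure invariant under $y\mapsto-y$. Put $\sigma=\int|y|^2d\nu$ and $\bar A=\int A_y\,d\nu$. Then*

$$Q_{\omega_0}(\bar A)\le e^{C\sigma}\int Q_{\omega_y}(A_y)\,d\nu ,$$

*where $C$ depends only on the dimensions and on $C^2$ bounds for $\omega_y^{\pm1}$.*

*Proof.* (a) Use a unitary basis whose first $n-1$ vectors span $W$. Block inversion gives $A^{-1}=B+zz^*$, where

$$B=(A|_W)^{-1}\oplus0,\qquad |z_n|^{-2}=\min_{\ell(Y)=1}|Y|_A^2 .$$

Therefore

$$c\ge\sigma_\alpha(B+zz^*)\ge\sigma_\alpha(B)+\sigma_{\alpha-1}(B)\frac{|\ell(X)|^2}{1+|X|_A^2}.$$

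If $\sigma_\alpha(B)\ge c/2$, Maclaurin's inequality bounds $\sigma_{\alpha-1}(B)$ from below. Otherwise the claim holds with any $\kappa\le\mu/2$.

(b) Choose a basis in which $\omega_0$ is the identity and $\bar A$ is diagonal. Put $b_y=\omega_y^{1/2}$. Cauchy–Schwarz for Gram determinants gives

$$Q_{\omega_y}(A_y)=\sum_{|I|=\alpha}\det(b_yA_y^{-1}b_y)_{II}\ \ge\sum_{|I|=\alpha}\frac{\bigl(\det (b_y)_{II}\bigr)^2}{\det(A_y)_{II}} .$$

The function $(t,B)\mapsto e^t/\det B$ is convex. By Taylor's formula and the symmetry of $\nu$, we have $\int\log\det(b_y)_{II}\,d\nu=O(\sigma)$. Jensen's inequality now bounds the integral of the right side from below by

$$e^{-C\sigma}\sum_I\frac1{\det\bar A_{II}}=e^{-C\sigma}Q_{\omega_0}(\bar A).\qquad∎$$

**Proposition 4.** *In the setting of Theorem A, let $K\subset M\setminus Z$ be compact. There is a constant $C$ with the following property. For every $N>0$ there are $\sigma\in(0,1/N)$ and an admissible $\hat u$ such that*

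$$P(\chi_{\hat u})\le\mu+C\sigma\ \text{ on }M,\qquad P(\chi_{\hat u})\le\mu-N\sigma\ \text{ on }K .$$

*Proof.* Parametrize the holomorphic vector fields linearly as $X_y$, $y\in\mathbb C^m$, with $|X_y|_\omega\le|y|$. Let $g_y$ be the time-one flow of $X_y$. Fix $r_0<1$ such that $y\mapsto g_yx$ is a submersion on $|y|\le2r_0$ for all $x\in K$.

Write $y=r\theta$, and let $d\theta$ be the uniform probability measure on the unit sphere. For large $L$ define the probability measure

$$d\nu=\Xi^{-1}r^{-3}\,dr\,d\theta\quad\text{on }\ r_0e^{-L}\le r\le r_0,$$

where $\Xi$ is the normalizing constant. Then $\sigma=\int|y|^2d\nu=L/\Xi$ tends to $0$ as $L\to\infty$.

Choose an admissible $u$ with $\sup u=0$ and $Q(\chi_u)\le\mu+\sigma$. All constants below are independent of $L$ and $u$. Put $A_y=g_y^*\chi_u$ and $\omega_y=g_y^*\omega$, so that $Q_{\omega_y}(A_y)\le\mu+\sigma$.

By the symmetry of $\nu$, we have $\int g_y^*\chi\,d\nu\le(1+C\sigma)\chi$. Hence

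$$\hat u=\frac1{1+C\sigma}\int u\circ g_y\,d\nu\quad\text{satisfies}\quad(1+C\sigma)\chi_{\hat u}\ge\int A_y\,d\nu .$$

Fix $x\in M$ and a hyperplane $W=\ker\ell\subset T_xM$ with $|\ell|_\omega=1$. Put $a(r,\theta)=|X_\theta(x)|^2_{A_{r\theta}}$. Lemma 3(b) on $W$, followed by Lemma 3(a), gives

$$Q(\chi_{\hat u}|_W)\le\mu+C\sigma-\kappa J,\qquad J=\int\frac{|\ell(X_\theta(x))|^2}{1+a}\,d\nu .\tag{3}$$

This proves the first inequality.

Now let $x\in K$. We claim that

$$\iint_{r\le r_0}a\,r\,dr\,d\theta\le C.\tag{4}$$

The flow of $X_\theta$ preserves $X_\theta$. So, up to a constant factor, the left side is the average over $\theta$ of the $\chi_u$-area of the holomorphic disc $\zeta\mapsto g_{\zeta\theta}x$, $|\zeta|\le r_0$. Insert a cutoff equal to $1$ on this disc and supported in $|\zeta|<2r_0$, and integrate by parts. The average is then at most

$$C+C\int_{r_0\le|y|\le2r_0}|u(g_yx)|\,dy\le C+C\|u\|_{L^1}\le C,$$

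by the submersion property. This proves (4).

The vector fields span on $K$, so $\int|\ell(X_\theta(x))|\,d\theta\ge1/C$. Cauchy–Schwarz and (4) give

$$J\ge\frac1\Xi\cdot\frac{\bigl(\iint|\ell(X_\theta(x))|\,r^{-1}dr\,d\theta\bigr)^2}{\iint(1+a)\,r\,dr\,d\theta}\ge\frac{L^2}{C\,\Xi}=\frac{L\sigma}{C}.$$

Insert this in (3) and take $L$ large. ∎

*Proof of Theorem A.* Only sufficiency remains. Lemma 2 gives an admissible $\rho$, a number $\varepsilon>0$ and an open set $U\supset Z$ with $P(\chi_\rho)\le\mu-\varepsilon$ on $U$. If $Z=\emptyset$, take $U=\emptyset$ and $\rho=0$.

Apply Proposition 4 with $K=M\setminus U$. Put $t=2C\sigma/\varepsilon$ and $\underline u=(1-t)\hat u+t\rho$. For large $N$ we have $t<1/2$, and convexity gives

$$P(\chi_{\underline u})\le\mu+C\sigma-t\varepsilon<\mu\quad\text{on }U,$$

$$P(\chi_{\underline u})\le\mu-\tfrac12N\sigma+t\max P(\chi_\rho)<\mu\quad\text{on }K.$$

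Proposition 1 finishes the proof. ∎

## 4. Proof of Theorem B

In this section $\alpha=n-1$, and $n=2$ or $d\chi=0$. Taking traces and determinants relative to $\omega$, we have

$$Q(A)=\frac{\operatorname{tr}A}{\det A},\qquad P(A)=\frac{\lambda_1}{\det A}.$$

Thus $P(A)\le c$ if and only if $cA^{n-1}\ge\omega^{n-1}$. A solution satisfies $\mu\chi_u^{n-1}>\omega^{n-1}$, and integrating over $D$ shows that (2) is necessary.

For sufficiency we construct a singular strict subsolution, and then use (2) to smooth it.

### 4.1. An auxiliary equation

Given $c>0$, put

$$\mathcal M(A)=c\det A-\operatorname{tr}A,\qquad \kappa_c=c^{-1/(n-1)}/n.$$

As in [C], the equation remains elliptic when $\mathcal M$ is slightly negative.

**Lemma 5.** *Let $u$ be admissible with $Q(\chi_u)\le c$. There is a smooth $f_0>0$ with the following property. For every smooth $g>0$, every $K>0$ and every $\delta\in(0,1]$, there are $s\ge0$, a smooth $v\ge0$ and a smooth $w$ such that $A=\chi_{u-v}$ and $B=\chi_w$ are positive and*

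$$\int v=\delta,\qquad P(A)<c,\qquad\mathcal M(A)\le-\kappa_c+e^{-Kv}f_0+sg,\tag{5}$$

$$(c-P(B))\det B\ge sg.\tag{6}$$

*Proof for $n=2$.* We use X. X. Chen's identity $\det(cA-\omega)=c\mathcal M(A)+1$ [Cx]. Put $\beta=c\chi_u-\omega>0$ and $f_0=(\det\beta)/c$.

By the Hermitian Calabi–Yau theorem [TW], there are $s>0$ and a smooth $\rho$ with $\beta+c\,dd^c\rho>0$ and $\det(\beta+c\,dd^c\rho)=csg$. Take $w=u+\rho$. In terms of the eigenvalues of $B$,

$$(c-P(B))\det B=(c\lambda_2-1)\lambda_1\ge(c\lambda_2-1)(c\lambda_1-1)/c=sg.$$

By Cherrier's theorem [Che], for each $a\in\mathbb R$ there is a smooth $v_a$ with $\beta-c\,dd^cv_a>0$ and

$$\det(\beta-c\,dd^cv_a)=c\,e^{-Kv_a}\bigl(f_0+e^{-K(\rho+a)}sg\bigr).$$

The maximum principle gives $v_a\ge\max(0,-\rho-a)$ and $|v_a-v_{a'}|\le|a-a'|$. It also gives $v_a\to0$ as $a\to+\infty$. So $\int v_a=\delta$ for some $a$, and this $v_a$ satisfies (5).

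*Proof for $d\chi=0$.* Write $|A|=(\sum\lambda_i^2)^{1/2}$. Put $A_0=\chi_u$ and $f_0=c\det A_0-|A_0|>0$. For $s\ge0$ consider

$$c\det A=|A|+f,\qquad f=e^{-Kv}f_0+sg,\qquad A=A_0-dd^cv>0.\tag{7}$$

A solution has $(c-P(A))\det A\ge f$. Hence $P(A)<c$, and (6) holds with $B=A$. Moreover,

$$\operatorname{tr}A-|A|\ge\lambda_2/n\ge\kappa_c,$$

which gives the last inequality in (5). It remains to solve (7) with $v\ge0$ and $\int v=\delta$.

The function $\log\det A-\log(|A|+f)$ is concave in $A$, because

$$\frac{|A|+f}{\det A}=\Bigl(\sum_i\prod_{k\ne i}\lambda_k^{-2}\Bigr)^{1/2}+f\prod_k\lambda_k^{-1}$$

is symmetric and log-convex in $\lambda$. Its derivative in $\lambda_i$ is $a_i/\lambda_i$, where

$$a_i=1-\frac{\lambda_i^2}{|A|(|A|+f)}\in(0,1),\qquad a_i\ge\tfrac12\ \text{ for }i\ge2.$$

In a unitary frame diagonalizing $A$, put $L\phi=\sum a_i\phi_{i\bar i}/\lambda_i$ and $S=\sum a_i/\lambda_i$. The linearization of the logarithm of (7) is $-L$ plus a positive function, so it is invertible. A branch of solutions $v_s$ therefore starts at $v_0=0$.

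At a minimum of $v$ we have $A\le A_0$, hence $f\le f_0$. This gives $v\ge0$ and $s\le\max(f_0/g)$. So it suffices to prove $C^\infty$ estimates under the assumption $\int v\le1$. Indeed, if $\int v_s$ never reached $\delta$, the branch would then continue for all $s\ge0$, which is impossible. In these estimates constants may depend on $u,g,K$.

*Curvature inequality.* For a Hermitian metric $H$, let $\Theta^H(e)$ be its Chern curvature $(1,1)$-form in the direction $e$. For a nonvanishing local holomorphic section $e$ we have $dd^c\log|e|_H^2\ge-\Theta^H(e)$, with equality where $\nabla e=0$.

At a given point take a holomorphic frame $e_i$ that diagonalizes $A$ there and has $\omega$-Gram matrix $I+O(|z|^2)$. Put $E_i=\Theta^\omega(e_i)-\Theta^A(e_i)$. After orthonormalizing the frame, the diagonal entries of $A$ are $|e_i|_A^2/|e_i|_\omega^2+O(|z|^3)$. Convexity of $\log\sum e^{t_i}$ therefore gives, at the point,

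$$dd^c\log\operatorname{tr}A\ge\sum_i\frac{\lambda_i}{\operatorname{tr}A}E_i,\qquad dd^c\log|A|\ge\sum_i\frac{\lambda_i^2}{|A|^2}E_i .$$

The same convexity and $-dd^cv\ge-A_0$ give $dd^c\log f\ge-C\omega$. Also $dd^c\log\det A=\sum E_i$. Applying $dd^c\log$ to (7), we obtain $\sum a_iE_i\ge-C\omega$.

Since $A$ is Kähler, $R_{ik}=\Theta^A(e_i)(e_k,\bar e_k)/\lambda_k$ is symmetric. The last inequality gives $\lambda_k\sum_ia_iR_{ik}\le C$. Hence

$$L\log\operatorname{tr}A\ge-CS-\frac1{\operatorname{tr}A}\sum_{i,k}\lambda_ka_iR_{ik}\ge-C(1+S).\tag{8}$$

*Barrier.* We claim that there is $\theta>0$ with $Lv\ge\theta(1+S)$ wherever $\lambda_1$ is large. We have

$$Lv=\sum_ia_i(d_i/\lambda_i-1),\qquad d_i=(A_0)_{i\bar i}\in[1/C,C].$$

So the claim is clear when $S$ is large.

Suppose that $S$ is bounded. Then $\lambda_2,\dots,\lambda_n$ are bounded below. They are also bounded above, since $c\lambda_2\cdots\lambda_n=(|A|+f)/\lambda_1\le C$. As $\lambda_1\to\infty$, it follows that $a_1\to0$, that $a_i\to1$ for $i\ge2$, and that $c\lambda_2\cdots\lambda_n\to1$. Hadamard's inequality gives $d_2\cdots d_n\ge1/\max P(A_0)$. By the arithmetic–geometric mean inequality,

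$$\liminf Lv\ge(n-1)\Bigl[\bigl(c/\max P(A_0)\bigr)^{1/(n-1)}-1\Bigr]>0 .$$

This proves the claim.

*Conclusion.* By (8) and the claim, $\lambda_1$ is bounded at a maximum of $\log\operatorname{tr}A+Nv$, for a fixed large $N$. Thus $y\operatorname{tr}A\le C$, where $y=e^{N(v-\max v)}$. It follows that

$$\Delta_\omega y\ge Ny(\operatorname{tr}A_0-\operatorname{tr}A)\ge-C.$$

Since $\max y=1$, the local maximum principle [GT, Theorem 9.20] on a small ball gives $\int y\ge1/C$. On the other hand, $v\ge0$ and $\int v\le1$ give

$$\int y\le Ce^{-N\max v/2}+2/\max v .$$

So $v$ is bounded, and $C^{-1}\omega\le A\le C\omega$. Linear theory then bounds $v$ and $f$ in $C^1$. The $C^{2,\gamma}$ estimate for concave, uniformly elliptic equations in the complex Hessian [TWWY, Theorem 1.2], followed by Schauder theory, gives the remaining estimates. ∎

### 4.2. A singular strict subsolution

Let $\mathcal C(c)$ be the weak closure, among currents, of the convex set of smooth forms $B>0$ with $P(B)\le c$. The next proposition is the main step. It does not assume (2).

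**Proposition 6.** *There are $c'<\mu$ and a $\chi$-psh function $u$ with $\chi_u\in\mathcal C(c')$.*

We need a consequence of strong openness.

**Lemma 7.** *Let $\varphi_k\le u$ be $\chi$-psh functions with $\varphi_k\to u$ in $L^1$, and let $p>0$. Then $e^{p(u-\varphi_k)}\in L^1$ for large $k$.*

*Proof.* By compactness we may work locally, and assume that all the functions are psh. Demailly's approximation [D1, Proposition 3.1] and the strong Noetherian property give finitely many holomorphic $F_l$ with $|F_l|^2e^{-pu}\in L^1$ and, on a smaller set, $e^{pu}\le C\sum|F_l|^2$.

Hiep's form [H, Main Theorem (ii)] of the Guan–Zhou theorem [GZ] states that, under our hypotheses on $\varphi_k$, the functions $|F_l|^2e^{-p\varphi_k}$ converge to $|F_l|^2e^{-pu}$ in $L^1_{\rm loc}$. The lemma follows. ∎

*Proof of Proposition 6.* Suppose it is false. For large $j$ put $c_j=\mu+1/j$ and $c_j'=\mu-1/j$. Choose admissible $u_j$ with $Q(\chi_{u_j})\le c_j$ and $\sup u_j=0$. We may assume that $u_j\to u$ in $L^1$.

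*Step 1: duality.* This step follows Lamari [La] and Chiose [Chi]. Related convex versions appear in [T, FLZZ].

The operator $dd^c$ on distributions has closed range. So a real current has the form $\chi+dd^c\phi$ exactly when it pairs like $\chi$ with every smooth real $dd^c$-closed $(n-1,n-1)$-form. Fix a strictly positive such form $G_0$, which exists by Gauduchon's theorem.

The sets $\{T\in\mathcal C(c_j'):\int T\wedge G_0\le R\}$ are weakly compact. Hence finitely many $dd^c$-closed forms $G_0,\dots,G_l$ already distinguish $\chi$ from every element of $\mathcal C(c_j')$. The image of $\mathcal C(c_j')$ in $\mathbb R^{l+1}$ under these pairings is closed and convex. Separation gives a smooth $dd^c$-closed form $G$ with

$$\int\chi\wedge G<\inf_{T\in\mathcal C(c_j')}\int T\wedge G .$$

The set $\mathcal C(c_j')$ is stable under adding smooth positive forms, so $G\ge0$.

Define, pointwise,

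$$h=\inf\{B\wedge G/\omega^n:\ B>0,\ P(B)<1\}.$$

This function is upper semicontinuous. If $\tilde h>h$ is continuous, a partition of unity gives a smooth $B>0$ with $P(B)<1$ and $B\wedge G<\tilde h\,\omega^n$. By homogeneity,

$$0\le\int\chi\wedge G<(c_j')^{-1/\alpha}\int h .$$

Rescale $G$ so that $\int h=1$, and choose a smooth $g_j>h$ with $\int g_j\le2$.

Fix $\delta\in(0,1]$. Apply Lemma 5 to $u_j,c_j,g_j$, with $K=K_j$ so large that $e^{-K_j/j}\max f_0\le1/j$. We obtain $s_j$, $v_j$ and $B=\chi_w$, and we normalize $\sup w=0$.

We have $\int\det B\le C$, uniformly in $j$. If $d\chi=0$ this is Stokes' theorem. If $n=2$ it follows from $\int\chi_w^2=\int\chi^2+2\int w\,dd^c\chi$.

By (6), the convexity of $t^{-1/\alpha}$, and Cauchy–Schwarz,

$$(c_j')^{-1/\alpha}\ge\int B\wedge G\ge\int P(B)^{-1/\alpha}h\ge c_j^{-1/\alpha}+\frac{s_j}C\int\frac{h^2}{\det B}\ge c_j^{-1/\alpha}+\frac{s_j}{C'} .$$

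Hence $s_j\to0$.

*Step 2: comparison.* Put $A_t=\chi_{u_j-tv_j}$ and

$$\Gamma=n\int_0^1(c_jA_t^{n-1}-\omega^{n-1})\,dt .$$

Convexity of $P$ gives $\Gamma\ge0$. Moreover,

$$(\mathcal M(A_0)-\mathcal M(A_1))\,\omega^n=dd^cv_j\wedge\Gamma .$$

The form $dd^c\Gamma$ equals $-n\,dd^c\omega^{n-1}$ if $d\chi=0$, and equals $2\,dd^c(c_j\chi-\omega)$ if $n=2$. In both cases $|dd^c\Gamma|\le C_0\,\omega^n$, with $C_0$ independent of $j$ and $\delta$. So for every smooth convex $H\ge0$,

$$\int H'(v_j)\bigl(\mathcal M(A_0)-\mathcal M(A_1)\bigr)\le\int dd^cH(v_j)\wedge\Gamma\le C_0\int H(v_j).$$

Let $H$ increase to $(t-a)_+$, where $a\ge1/j$. Using $\mathcal M(A_0)\ge0$ and (5), we get

$$(\kappa_{c_j}-1/j)\operatorname{Vol}\{v_j>a\}\le2s_j+C_0\int(v_j-a)_+ .\tag{9}$$

*Step 3: contradiction.* Along a subsequence, $u_j-v_j$ converges in $L^1$ to a $\chi$-psh function $\varphi_\delta\le u$. Put $v=u-\varphi_\delta$, so that $\int v=\delta$. We may assume that $v_j\to v$ almost everywhere.

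Put $m(a)=\int(v-a)_+$. This function is Lipschitz. By (9) and Fatou's lemma, for almost every $a>0$,

$$-\kappa_\mu m'(a)=\kappa_\mu\operatorname{Vol}\{v>a\}\le C_0\,m(a).$$

Therefore $m(a)\ge\delta e^{-C_0a/\kappa_\mu}$.

Fix $p>C_0/\kappa_\mu$. If $e^{pv}$ were integrable, we would have $m(a)=O(e^{-pa})$. So $e^{p(u-\varphi_\delta)}\notin L^1$ for every $\delta$. But $\varphi_\delta\le u$ and $\|u-\varphi_\delta\|_{L^1}=\delta$. Letting $\delta\to0$ contradicts Lemma 7. ∎

### 4.3. Smoothing

The next argument is G. Chen's version [C] of the Błocki–Kołodziej regularization [BK]. We include it because our forms are not closed.

**Lemma 8.** *If (NM) holds, then $P(\chi_{\underline u})<\mu$ for some admissible $\underline u$.*

*Proof.* Take $u\le0$ from Proposition 6, and replace it by $(1-\varepsilon)u$ with $\varepsilon$ small. Then $\chi_u-\varepsilon\chi\in\mathcal C(c'')$ for some $c''<\mu$.

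Choose finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $M$. Choose $d>0$ and smooth functions $\eta_i$ with $dd^c\eta_i\ge-\varepsilon\chi/2$, equal to $0$ on $U_i''$ and to $-d$ on $\partial U_i'$.

Let $u_{i,r}$ be the convolution of $u$ in the $i$-th chart with a radial kernel supported in $r/2\le|z|\le r$. By convexity and the continuity of $\omega$, convolutions of elements of $\mathcal C(c'')$ are positive and satisfy $P\le(1+Cr)c''$. So for small $r$, the function $w_i=u_{i,r}+\eta_i$ satisfies $\chi_{w_i}>0$ and $P(\chi_{w_i})<\mu$ on $\overline{U_i'}$.

Using metric balls, put $m(x,r)=\sup_{B(x,r)}u$ and $\nu(x,r)=m(x,r)/\log r$. We claim that on $\overline{U_i'}$,

$$|u_{i,r}(x)-m(x,r)|\le C_1\bigl(\nu(x,r)+|\log r|^{-1}\bigr).\tag{10}$$

Let $S(r)$ be the supremum of the psh function $u+C|z-x|^2$ over $|z-x|\le r$. It is convex and increasing in $\log r$. Up to errors $O(r^2)$, the number $m(x,r)$ lies between $S(r/R)$ and $S(Rr)$ for a fixed $R\ge4$. Up to the same errors, Poisson's inequality gives

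$$0\le S(r)-u_{i,r}(x)\le C\bigl(S(r)-S(r/4)\bigr).$$

Convexity bounds $S(Rr)-S(r/R)$ by $C(1+|m(x,r)|)/|\log r|$. This proves (10).

Put $\tau=d/(16C_1)$. By Siu's theorem, the set $Z$ where the Lelong number of $u$ is at least $\tau$ is a proper analytic set. Lemma 2 gives an admissible $\rho$ with $P(\chi_\rho)<\mu$ on the closure of an open set $U\supset Z$. Put $w_0=\rho+2\tau\log r$ on $\overline U$.

By the convexity of $S$ and compactness, $\nu(x,r)\le3\tau/2$ on $M\setminus U$ for small $r$. We check that, for small $r$, each of our functions is dominated at every boundary point $x$ of its domain. Choose $k$ with $x\in U_k''$.

- If $x\in\partial U$, then $w_k\ge\frac32\tau\log r-C>w_0+d$.
- If $x\in\partial U_i'$ and $\nu(x,r)\le3\tau$, then (10) gives $w_k\ge w_i+d/2$.
- If $x\in\partial U_i'$ and $\nu(x,r)>3\tau$, then $x\in U$, and (10) gives $w_i\le3\tau\log r+C<w_0-d$.

So the regularized maximum of $w_0$ and the $w_i$, with parameter $d/8$, is smooth on $M$. It is the required $\underline u$. ∎

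### 4.4. End of the proof

We claim that every prime divisor satisfies

$$\mu(D)\le\int_D\omega^{n-1}\Big/\int_D\chi^{n-1}.$$

Let $\pi:\tilde D\to D$ be a resolution by blow-ups over $\operatorname{Sing}D$. If $n=2$, the claim follows by solving the linear equation $\pi^*\chi+dd^cw=C\pi^*\omega$.

If $\chi$ is Kähler, there is an effective divisor $E$ over $\operatorname{Sing}D$, with a curvature form $\theta_E$, such that $\pi^*\chi-\varepsilon\theta_E$ is Kähler for small $\varepsilon>0$. By Yau's theorem we can solve

$$(\pi^*\chi-\varepsilon\theta_E+dd^cw)^{n-1}=C_\varepsilon(\pi^*\omega^{n-1}+\varepsilon\,dV).$$

The function $w+\varepsilon\log|s_E|^2$ on $D_{\rm reg}$ shows that $\mu(D)\le1/C_\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

Subvarieties of smaller dimension have $\mu(V)=0$. So (2) implies (NM), and Lemma 8 and Proposition 1 solve (1).

Finally let $n=2$. Proposition 6 gives $\chi_u\ge\omega/c'$. By Demailly's regularization [D1], after slightly increasing $c'<\mu$ we may assume that $u$ has analytic singularities.

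For an irreducible curve $D$, write $\chi_u=a[D]+R$, where $a\ge0$ is the generic Lelong number along $D$. Then $R\ge\omega/c'$, and $R$ can be restricted to $\tilde D$. Hence

$$\int_D\chi-aD^2\ge\frac1{c'}\int_D\omega .$$

So (2) holds automatically when $D^2\ge0$. ∎

## 5. Proof of Theorem C

The obstruction will be a lamination by complex hypersurfaces that is transversally a Cantor set. In this section $Q$ is computed with $\omega$, without absorbing $\psi$.

### 5.1. The manifold

For $i\in\{\pm1,\pm2\}$ put $a_i=10i\in\mathbb R$ and

$$\gamma_i^\epsilon(z)=a_i-\epsilon(z-a_{-i})^{-1}.$$

Then $\gamma_{-i}^\epsilon=(\gamma_i^\epsilon)^{-1}$. These real Möbius maps act on $\mathbb P^1$ and on $S^4=\mathbb H\cup\{\infty\}$. They also act holomorphically on the twistor space $\pi:\mathbb P^3\to S^4$.

Let $B_i\subset\mathbb H$ be the open unit ball about $a_i$. The maps $\gamma_i^1$ generate a free Schottky group $\mathsf F$ with fundamental domain $N=S^4\setminus\bigcup B_i$. Let $\Omega=\mathsf F\cdot N$ be its domain of discontinuity. Let the generators act on $\mathbb P^3\times\mathbb P^1$ by $(\gamma_i^1,\gamma_i^\epsilon)$, and set

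$$M=(\pi^{-1}\Omega\times\mathbb P^1)/\mathsf F .$$

This is a flat $\mathbb P^1$-bundle over a compact threefold. Write $TM=H\oplus F$ for the horizontal and vertical subbundles.

We take $\epsilon>0$ small. We also require that the multipliers of $\gamma_i^1$ and $\gamma_i^\epsilon$ be multiplicatively independent for $i=1,2$. This excludes only countably many $\epsilon$.

*Every prime divisor of $M$ is a union of fibres.* Suppose not. Then its lift meets the general fibre in a nonempty finite set, whose symmetric functions are meromorphic on $\pi^{-1}\Omega$. A meromorphic function on a connected neighbourhood of a line in $\mathbb P^3$ is rational [Ba]. So the lift extends to an invariant algebraic hypersurface of $\mathbb P^3\times\mathbb P^1$.

By the independence of the multipliers, the Zariski closure of the group generated by $(\gamma_i^1,\gamma_i^\epsilon)$ contains a copy of $\mathbb C^*$ acting on $\mathbb P^1$ alone. The finite set therefore consists of fixed points of $\gamma_i^\epsilon$, for both $i=1$ and $i=2$. These fixed points are $\pm\sqrt{a_i^2-\epsilon}$, so this is impossible.

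### 5.2. Functions on the base

Put $t_j(q)=-\log|q-a_j|$, so that $t_i\circ\gamma_i^1=-t_{-i}$. Choose a Morse function $\phi_i$ on a neighbourhood of $N$ with

$$\phi_i=1+t_i\ \text{ near }\partial B_i,\qquad\phi_i=-t_j\ \text{ near }\partial B_j\quad(j\ne i).$$

Since $N$ is connected, all local maxima can be cancelled [Mi, Theorem 8.1]. At each remaining critical point the Hessian has a positive direction. Stretching that direction by a diffeomorphism supported nearby, we arrange that $\Delta\phi_i>0$ there in a standard chart. Near $\partial B_{-i}$ we have

$$\phi_i\circ\gamma_i^1=1+\phi_j\qquad(j\ne-i).\tag{11}$$

*At every point, $dd^c\pi^*\phi_i$ is positive on some vector in $\ker\partial\pi^*\phi_i$.* To see this, use coordinates $(x,y)\in\mathbb C^2=\mathbb H$ and the holomorphic twistor coordinates

$$w_1=x-\zeta\bar y,\qquad w_2=y+\zeta\bar x,\qquad\zeta .$$

After a Euclidean motion, the point is the origin. Write $\phi_i=\phi_i(0)+2\operatorname{Re}(px+qy)+k(x,y)+\cdots$, with $k$ quadratic. To second order,

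$$\pi^*\phi_i=\phi_i(0)+2\operatorname{Re}(pw_1+qw_2)+2\operatorname{Re}\bigl(\zeta(p\bar w_2-q\bar w_1)\bigr)+k(w).$$

If $(p,q)\ne0$, take the vector $(w_1,w_2,\zeta)=(-q,p,R)$ with $R$ large. If $(p,q)=0$, use $\Delta k>0$.

### 5.3. A function on the fibre

Let $D_i\subset\mathbb C$ be the closed unit disc about $a_i$. Put

$$D^0=\bigcup_iD_i,\qquad D^1=\bigcup_{j\ne-i}\gamma_i^\epsilon D_j.$$

Each disc $\gamma_i^\epsilon D_j$ lies within distance $\epsilon$ of $a_i$. Define $T:D^1\to D^0$ by $T=\gamma_{-i}^\epsilon$ on $D^1\cap D_i$. Then $|T'|\ge1/\epsilon$. Put $D^k=T^{-k}D^0$ and $\Lambda_0=\bigcap_kD^k$.

Let $\tau=1/\log(1/\epsilon)$, so that $\epsilon<\tau<1$. On $D_i$ define

$$V(z)=|z-a_i|^2+\tau\Bigl(C_1+\sum_{j\ne-i}\log\frac{|z-\gamma_i^\epsilon a_j|}\epsilon\Bigr).$$

We have the identity

$$\gamma_i^\epsilon z-\gamma_i^\epsilon z'=\frac{\epsilon(z-z')}{(z-a_{-i})(z'-a_{-i})}.$$

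So for $z\in D_j$ with $j\ne-i$,

$$\bigl|\tau^{-1}V(\gamma_i^\epsilon z)-C_1-\log|z-a_j|\bigr|\le C_0,$$

where $C_0$ is an absolute constant. Take $C_1=C_0+6$. For small $\epsilon$ we then have

$$V\le5\ \text{on }D^0,\qquad V\ge6\tau\ \text{on }\partial D^1,\qquad V<0\ \text{on }D^2,\qquad V\ge\tau\ \text{on }D^0\setminus D^1 .$$

The last inequality follows from the minimum principle for the harmonic part of $V$.

Put $V_k=\tau^kV\circ T^k$. Define $g=\max(V_{k-1},V_k)$ on $D^k\setminus D^{k+1}$ for $k\ge1$, and $g=0$ on $\Lambda_0$. The inequalities above show that $g=V_k$ near $\partial D^{k+1}$, and that

$$\tau^{k+1}\le g\le5\tau^{k-1}\quad\text{on }D^k\setminus D^{k+1}.$$

Hence $g$ is continuous, and $g=\tau\,g\circ T$ near $\Lambda_0$. Components of $D^k$ have diameter at most $2\epsilon^k$, so

$$\limsup_{z\to z_0}\frac{g(z)}{|z-z_0|}=\infty\qquad(z_0\in\Lambda_0).\tag{12}$$

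At each $z\in D^2\setminus\Lambda_0$, some smooth $V_k$ touches $g$ from below, and $V(T^kz)\ge\tau^2$. On the compact set $\{V\ge\tau^2\}$ we have $V_{z\bar z}=1$ and $|V_z|^2\le C_2V$. So at the touching point,

$$|(V_k)_z|^2\le C_2V_k\,(V_k)_{z\bar z},\qquad V_k\,(V_k)_{z\bar z}\ge\tau^2(\tau/\epsilon)^{2k}.\tag{13}$$

### 5.4. The data

Let $\Lambda\subset M$ be the image of $\pi^{-1}\Omega\times\Lambda_0$. It is compact, and it is a union of leaves of $H$.

On $\pi^{-1}N\times D_i$ put $\Phi=\log(1/\tau)\,\pi^*\phi_i$. By (11) and $g=\tau\,g\circ T$, both

$$U=e^\Phi g\qquad\text{and}\qquad\Theta=dd^c\Phi-2C_2\sqrt{-1}\,\partial\Phi\wedge\bar\partial\Phi$$

are well defined near $\Lambda$.

By §5.2, the horizontal form $\Theta$ has a positive eigenvalue at each point. A partition of unity on inverse metrics gives a metric $\omega_H$ on $H$ with $\operatorname{tr}_{\omega_H}\Theta>0$ on $\Lambda$. Choose any metric $\omega_F$ on $F$, and a smooth $\eta\ge0$ whose zero set is $\Lambda$. Put

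$$\omega=\omega_H+\omega_F,\qquad\chi=\omega_H+2\omega_F,\qquad\psi_t=e^{-t\eta},\qquad c=\binom3\alpha .$$

For $t\ge0$, equation (1) reads $\psi_tQ(\chi_v)=c_t$, with $c_t$ constant.

*Every solution has $c_t>c$.* At a maximum of $v|_\Lambda$ we have $\chi_v|_H\le\omega_H$. So there

$$c_t=Q(\chi_v)>Q(\chi_v|_H)\ge c.$$

*There is no solution for large $t$.* Off $\Lambda$, the function $U$ is touched from below by the smooth functions $\tilde U=e^\Phi V_k$. At touching points, (13) and Cauchy–Schwarz give

$$dd^c\tilde U\ge U\Theta+\tfrac12e^\Phi dd^cV_k=U\Theta+\lambda\,\omega_F,$$

where $\lambda>0$, and $\lambda U\to\infty$ as the point approaches $\Lambda$.

Let $\beta\ge0$ be a cutoff supported where $U$ is defined and equal to $1$ near $\Lambda$. Fix $\theta>0$ so small that $\tilde A=\chi+\theta\,dd^c(\beta\tilde U)\ge\chi/2$ at all touching points. Sufficiently near $\Lambda$, the positivity of $\operatorname{tr}_{\omega_H}\Theta$ gives, for some $\kappa>0$,

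$$Q(\tilde A)\le c-\kappa\theta U+\frac C{\theta\lambda}<c .$$

Elsewhere $Q(\tilde A)$ is bounded and $\eta$ has a positive lower bound. So for large $t$ we have $\psi_tQ(\tilde A)<c$ at every point off $\Lambda$.

Suppose $v$ is a solution for such a $t$. By (12), the maximum of $\theta\beta U-v$ is not attained on $\Lambda$. At a maximum point we therefore have $\chi_v\ge\tilde A$, and so $c_t<c$. This is a contradiction.

*Choice of $t$.* At $t=0$ the function $v=0$ is a solution. The set of solvable $t$ is open, as in Proposition 1. Let $t_*>0$ be the first value with no solution, and take $\psi=\psi_{t_*}$.

For $t<t_*$ we have $\xi=c_t>c$. By its definition $\xi$ is continuous in $t$, so $\xi\ge c$ at $t_*$.

Every proper irreducible subvariety $Y$ either has dimension at most $2$ or is a union of fibres. Testing with $w=0$ gives

$$\mu(Y)\le\binom2\alpha+\frac12\binom2{\alpha-1}\le c-\frac12\le\xi-\frac12 .$$

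This proves Theorem C. ∎

## References

- [Ba] W. Barth, *Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven Räumen*, Invent. Math. 5 (1968).
- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).
- [Bu] N. Buchdahl, *A Nakai–Moishezon criterion for non-Kähler surfaces*, Ann. Inst. Fourier 50 (2000).
- [C] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021).
- [CNX] G. Chen, S. Nie, Y. Xu, *A numerical criterion for complex Hessian type equations on projective manifolds*, arXiv:2608.03815.
- [Cx] X. X. Chen, *On the lower bound of the Mabuchi energy and its application*, Int. Math. Res. Not. (2000).
- [Che] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987).
- [Chi] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).
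- [CS] T. Collins, G. Székelyhidi, *Convergence of the J-flow on toric manifolds*, J. Differential Geom. 107 (2017).
- [DaP] V. Datar, V. Pingali, *A numerical criterion for generalised Monge–Ampère equations on projective manifolds*, Geom. Funct. Anal. 31 (2021).
- [D1] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
- [D2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
- [FM1] H. Fang, B. Ma, *On a fully nonlinear elliptic equation with differential forms*, arXiv:2309.15451.
- [FM2] H. Fang, B. Ma, *Spectral Gårding elliptic equations*, arXiv:2610.15434.
- [FLZZ] J. Fu, X. Li, D. Zhang, Z. Zhang, *Nakai–Moishezon type criteria for Hessian type equations on compact Kähler manifolds*, arXiv:2609.40238.
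- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [GZ] Q. Guan, X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. 182 (2015).
- [GS] B. Guo, J. Song, *Sup-slopes and sub-solutions for fully nonlinear elliptic equations*, arXiv:2405.03074.
- [H] Pham Hoang Hiep, *The weighted log canonical threshold*, C. R. Math. 352 (2014), arXiv:1401.4833.
- [La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).
- [LS] M. Lejmi, G. Székelyhidi, *The J-flow and stability*, Adv. Math. 274 (2015).
- [Mi] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton, 1965.
- [So] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv:2012.07956.
- [Su] W. Sun, *On a class of fully nonlinear elliptic equations on closed Hermitian manifolds*, J. Geom. Anal. 26 (2016).
- [Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018).
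- [T] V. Tosatti, *Transcendental Morse inequality on Kähler manifolds*, arXiv:2608.30153.
- [TW] V. Tosatti, B. Weinkove, *The complex Monge–Ampère equation on compact Hermitian manifolds*, J. Amer. Math. Soc. 23 (2010).
- [TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. Partial Differential Equations 54 (2015).
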